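\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\inj}{\mathrm{inj}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\N}{\mathcal N}

\title{A short proof that every graph is eventually\\
Tur\'an-good and Tur\'an-stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is $K_{r+1}$-Tur\'an-good if, for large $n$, no $n$-vertex
$K_{r+1}$-free graph has more copies of $H$ than the Tur\'an graph $T_r(n)$.
It is $K_{r+1}$-Tur\'an-stable if every such graph with nearly the maximum
number of copies is close to $T_r(n)$ in edit distance. Yang proved that both
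properties hold for $r\ge4v(H)^3+11v(H)^2$.

We give a short, self-contained proof of this theorem, which works as soon as
$r\ge25v(H)$ and shows that $T_r(n)$ is extremal for every $n$. It therefore
also gives the linear threshold of Zhao, Kang, and Wang, with an explicit
constant and with stability. The proof uses neither symmetrization nor cluster
expansion.
\end{abstract}

\section{Introduction}

We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of a graph
$H$. The Tur\'an graph $T_r(n)$ is the $n$-vertex complete $r$-partite graph
with parts as equal as possible. By Tur\'an's theorem~\cite{Turan}, it has the
most edges among $n$-vertex graphs with no $K_{r+1}$. Alon and
Shikhelman~\cite{AS} studied the more general problem of maximizing
$\N(H,G)$, the number of copies of $H$ in $G$. The maximum over all $n$-vertex
$K_{r+1}$-free graphs $G$ is denoted by $\ex(n,H,K_{r+1})$.

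Call $H$ \emph{$K_{r+1}$-Tur\'an-good} if $\ex(n,H,K_{r+1})=\N(H,T_r(n))$ for
all large $n$. Call $H$ \emph{$K_{r+1}$-Tur\'an-stable} if for each
$\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property:
any $K_{r+1}$-free graph $G$ on $n\ge n_0$ vertices with
$\N(H,G)\ge\ex(n,H,K_{r+1})-\delta n^{v(H)}$ can be turned into a copy of
$T_r(n)$ by adding and deleting at most $\varepsilon n^2$ edges. An edgeless
graph $H$ has the same number of copies in all $n$-vertex graphs, so it is good
but, for $r\ge2$, not stable. We therefore assume throughout that $H$ has an
edge.

An \emph{embedding} of $H$ in $G$ is an injection $V(H)\to V(G)$ that sends
edges to edges. The number of embeddings is
$\inj(H,G)=|\mathrm{Aut}(H)|\,\N(H,G)$, so we may count embeddings in place of
copies.

Gerbner and Palmer~\cite{GP} conjectured that each graph becomes Tur\'an-good
once $r$ is large enough. Morrison, Nir, Norin, Rz\k{a}\.{z}ewski, and
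Wesolek~\cite{MNNRW} confirmed this for $r\ge300v(H)^9$, and Gerbner and Hama
Karim~\cite{GH} obtained stability in the same range. Yang lowered the exponent
to three.

\begin{theorem}[Yang~\cite{Yang}]\label{thm:yang}
If $r\ge4v(H)^3+11v(H)^2$, then $H$ is $K_{r+1}$-Tur\'an-good and
$K_{r+1}$-Tur\'an-stable. If $r\ge40v(H)^3$, then
$\inj(H,G)\le\inj(H,T_r(n))$ for all $n$ and all $n$-vertex $K_{r+1}$-free
graphs $G$.
\end{theorem}

Two other recent papers give smaller thresholds for large $n$. The first is
independent of Yang's work.

\begin{theorem}[Wang, Kang, and Zhao~\cite{WKZ}]\label{thm:wkz}
If $r\ge168e(H)$, then $H$ is $K_{r+1}$-Tur\'an-good and
$K_{r+1}$-Tur\'an-stable.
\end{theorem}

\begin{theorem}[Zhao, Kang, and Wang~\cite{ZKW}]\label{thm:zkw}
There is an absolute constant $C$ such that $H$ is $K_{r+1}$-Tur\'an-good
whenever $r\ge Cv(H)$.
\end{theorem}

Both papers also show that the extremal graph is unique for large $n$. Our
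purpose is to give a simpler proof of Theorem~\ref{thm:yang}. The argument
yields the following stronger statements at no extra cost.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with at least one edge and let $r\ge25v(H)$. Then $H$ is
$K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

\begin{theorem}\label{thm:alln}
Let $H$ be a graph with at least one edge and let $r\ge25v(H)$. For all $n$,
every $n$-vertex $K_{r+1}$-free graph $G$ satisfies
$\inj(H,G)\le\inj(H,T_r(n))$. If $n>r$, equality holds only for
$G\cong T_r(n)$.
\end{theorem}

Since $25h\le\min\{4h^3+11h^2,\,40h^3\}$ for $h\ge2$, these theorems contain
both parts of Theorem~\ref{thm:yang}. They give Theorem~\ref{thm:zkw} with
$C=25$. They also give Theorem~\ref{thm:wkz} with $50$ in place of $168$,
because discarding the isolated vertices of $H$ affects neither property and
leaves $v(H)\le2e(H)$.

The proofs in \cite{MNNRW,WKZ,Yang,ZKW} take an extremal graph, prove that its
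minimum degree is large, make it $r$-partite by a theorem of
F\"uredi~\cite{Furedi}, and then balance the parts. Stability needs a further,
iterated symmetrization in~\cite{Yang}, and the linear bound of~\cite{ZKW}
rests on the cluster expansion. The main new step here is to obtain large
minimum degree by simply \emph{adding edges} to $G$. This may create copies of
$K_{r+1}$, but it destroys no copy of $H$, and the enlarged graph still has the
partition that we need. As $G$ is never assumed to be extremal, goodness and
stability follow from a single inequality.

The overall plan of comparing $G$ with a complete $r$-partite graph and then
balancing is due to Morrison et al.~\cite{MNNRW}. So is the idea, used in
Lemma~\ref{lem:balance}, of matching the smaller of two parts with a subset of
the larger. The greedy step in Lemma~\ref{lem:partition} is Erd\H{o}s's degree
majorization~\cite{Erdos}, as analyzed by F\"uredi~\cite{Furedi}.
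Lemma~\ref{lem:spread} is a standard estimate for random colorings, adapted to
embeddings, and Lemma~\ref{lem:compare} uses the telescoping familiar from the
counting lemma~\cite{LS}. As in~\cite{ZKW}, errors are measured against an
embedding count rather than a power of $n$. All the facts we need are proved
below.

\medskip
{\noindent\bf Notation:}
The neighborhood of $x$ in $G$ is $N_G(x)$, and $G-X$ is the graph left after
deleting the vertex set $X$. For graphs on the same vertex set, $G\cap G'$
consists of their common edges. The symbol $\triangle$ denotes symmetric
difference. Parts of a complete $r$-partite graph may be empty. An
\emph{oriented edge} of $H$ is an ordered pair $(u,u')$ with $uu'\in E(H)$. An
embedding \emph{meets} a set if its image does. The graph with no vertices has
exactly one embedding in any graph.

Section~\ref{sec:prelim} contains four lemmas, and Section~\ref{sec:proof}
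deduces Theorems~\ref{thm:main} and~\ref{thm:alln} from them.

\section{Preliminaries}\label{sec:prelim}

Fix $H$ with at least one edge, put $h=v(H)$, and let $r\ge25h$. In this
section all host graphs have the same vertex set $V$, of size $n>r$. Put
$t=\lfloor(n-1)/r\rfloor$. Then $t\ge1$ and $rt<n\le r(t+1)$, so
\begin{equation}\label{eq:t}
25ht\le n\le2rt.
\end{equation}
A graph $G$ on $V$ is \emph{dense} if its complement has maximum degree at most
$4t$. In that case $|V\setminus N_G(x)|\le4t+1\le5t$ for every vertex $x$.

The first lemma does not involve $H$. It enlarges a $K_{r+1}$-free graph to a
dense graph which can be made complete $r$-partite by adding at least twice as
many edges as we delete.

\begin{lemma}\label{lem:partition}
For every $K_{r+1}$-free graph $G$ on $V$, there are a dense graph
$G^*\supseteq G$ and a complete $r$-partite graph $P$ with parts of size at
most $4t$ such that $a=|E(P)\setminus E(G^*)|$ and $d=|E(G^*)\setminus E(P)|$
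satisfy
$$a\ge2d\qquad\text{and}\qquad|E(G)\triangle E(P)|\le3ra.$$
\end{lemma}

\begin{proof}
Let $F$ be an edge-maximal spanning subgraph of the complement of $G$ with
maximum degree at most $4t$, and let $G^*$ be the complement of $F$. Let $S$ be
the set of vertices of degree exactly $4t$ in $F$. By maximality, $G^*$ and $G$
agree on $V\setminus S$. We now choose the parts of $P$. Note that $a$ will
count the edges of $F$ between parts, and $d$ the non-edges of $F$ inside
parts.

First we partition $U_1=V\setminus S$. While $U_i\ne\varnothing$, take a vertex
$x_i$ of minimum degree in $F[U_i]$, let $A_i$ consist of $x_i$ and its
neighbors in $F[U_i]$, and put $U_{i+1}=U_i\setminus A_i$. The vertices $x_i$
form a clique in $G$, so we get at most $r$ parts. Add empty parts to make
exactly $r$. Since $x_i\notin S$, we have $|A_i|\le4t$. Every vertex of $A_i$
has at least $|A_i|-1$ neighbors in $F[U_i]$. Summing over $A_i$, we see that
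the number of edges of $F$ between $A_i$ and $U_{i+1}$ is at least twice the
number of non-edges of $F$ inside $A_i$. Thus the pairs avoiding $S$ contribute
at least twice as much to $a$ as to $d$.

Next we insert the vertices of $S$ one by one, each into a currently smallest
part. Such a part has at most $t$ vertices before the insertion. Hence all
parts keep size at most $4t$, and at most $t|S|$ pairs meeting $S$ end up
inside parts. Suppose that $c$ of these pairs are edges of $F$. Since at least
$2t|S|$ edges of $F$ meet $S$, the pairs meeting $S$ contribute at least
$2t|S|-c$ to $a$ and at most $t|S|-c$ to $d$. Therefore $a\ge2d$, and also
$a\ge t|S|$ because $c\le t|S|$.

Finally, every edge of $G^*$ that is not in $G$ meets $S$. By~\eqref{eq:t},
$$|E(G)\triangle E(P)|\le n|S|+a+d\le2ra+2a\le3ra.\qedhere$$
\end{proof}

The next lemma says that a vertex is rarely embedded in a given small set. We
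allow different edges to use different host graphs.

\begin{lemma}\label{lem:spread}
Let $J$ be a graph with at most $h$ vertices, and let $G_f$ be a dense graph
for each $f\in E(J)$. Let $\Omega$ be the set of injections $\psi:V(J)\to V$
with $\psi(f)\in E(G_f)$ for all $f$. For any $z\in V(J)$ and $W\subseteq V$,
at most $\frac{|W|}{20ht}|\Omega|$ maps in $\Omega$ send $z$ into $W$.
\end{lemma}

\begin{proof}
Group the maps in $\Omega$ by their values outside $z$. Within a group, each
other vertex of $J$ rules out at most $5t$ values of $\psi(z)$. So every group
has at least $n-5ht\ge20ht$ members, and at most $|W|$ of them send $z$ into
$W$.
\end{proof}

We measure changes in $\inj(H,\cdot)$ in units of
$$M(G)=\sum_{(u,u')}\inj(H-\{u,u'\},G),$$
where the sum is over the oriented edges of $H$. Let $G$ and $G'$ be dense,
possibly equal. If we embed $H-\{u,u'\}$ in $G\cap G'$ one vertex at a time,
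there are always at least $n-10ht\ge n/2$ choices. Hence
\begin{equation}\label{eq:M}
M(G\cap G')\ge(n/2)^{h-2}.
\end{equation}

We now show that, among dense graphs, an added edge is worth more than half of
a deleted edge.

\begin{lemma}\label{lem:compare}
Let $G$ and $G'$ be dense, and put $a=|E(G')\setminus E(G)|$ and
$d=|E(G)\setminus E(G')|$. If $a\ge2d$, then
$$\inj(H,G')-\inj(H,G)\ge
\left(\Big(\frac12+\frac1h\Big)a-d\right)M(G\cap G').$$
\end{lemma}

\begin{proof}
List the edges of $H$ as $e_1,\dots,e_m$. Let $I_i$ count the injections
$V(H)\to V$ that send $e_1,\dots,e_i$ to edges of $G'$ and $e_{i+1},\dots,e_m$
to edges of $G$. Thus $I_0=\inj(H,G)$ and $I_m=\inj(H,G')$.

Fix $i\ge1$ and write $e_i=uu'$. Put $G_{e_j}=G'$ for $j<i$ and $G_{e_j}=G$ for
$j>i$. Let $\Omega$ be the set defined in Lemma~\ref{lem:spread} for
$J=H-\{u,u'\}$. For distinct $x,y\in V$, let $w(x,y)$ count the injections
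$\varphi:V(H)\to V$ with $\varphi(u)=x$, $\varphi(u')=y$, and
$\varphi(f)\in E(G_f)$ for all edges $f\ne e_i$. Then $I_i$ and $I_{i-1}$ are
the sums of $w(x,y)$ over the ordered pairs that are edges of $G'$ and of $G$,
respectively.

Each map counted by $w(x,y)$ is the extension of some $\psi\in\Omega$ by
$u\mapsto x$ and $u'\mapsto y$. The extension of a given $\psi$ fails to be
counted only if some $z\in V(J)$ is sent to $x$ or $y$, or violates the
condition on an edge $uz$ or $u'z$. For each $z$, this forbids a set of at most
$10t$ values that does not depend on $\psi$. By Lemma~\ref{lem:spread}, at most
$(h-2)|\Omega|/(2h)$ maps fail, and so
$$\Big(\frac12+\frac1h\Big)|\Omega|\le w(x,y)\le|\Omega|.$$
The common edges of $G$ and $G'$ cancel in $I_i-I_{i-1}$, which leaves
$$I_i-I_{i-1}\ge\left(\Big(\frac12+\frac1h\Big)a-d\right)\cdot2|\Omega|.$$
The first factor is nonnegative, and $|\Omega|\ge\inj(H-\{u,u'\},G\cap G')$.
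Summing over $i$ proves the lemma.
\end{proof}

It remains to balance the parts.

\begin{lemma}\label{lem:balance}
If $P$ is a complete $r$-partite graph on $V$ with parts of size at most $4t$,
then
$$\inj(H,T_r(n))-\inj(H,P)\ge\frac14\big(e(T_r(n))-e(P)\big)(n/2)^{h-2}\ge0.$$
\end{lemma}

\begin{proof}
Suppose that two parts $A,B$ satisfy $k:=|A|-|B|-1\ge1$. Let $P'$ be the
complete $r$-partite graph obtained by moving a vertex $v$ from $A$ to $B$.
Then $e(P')-e(P)=k$, and the parts still have size at most $4t$. Repeating such
moves leads to $T_r(n)$. By~\eqref{eq:M}, it is thus enough to show that
$\inj(H,P')-\inj(H,P)\ge kM(P)/4$.

Split $A\setminus\{v\}$ into sets $X$ and $C$ with $|X|=|B|$ and $|C|=k$. Let
$P^+$ be $P$ together with the $k$ edges from $v$ to $C$. Both $P$ and $P^+$
are dense, so Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:gain}
\inj(H,P^+)-\inj(H,P)\ge kM(P)/2.
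\end{equation}

Exchanging $X$ and $B$ shows that $P^+-C\cong P'-C$, so $P^+$ and $P'$ admit
equally many embeddings of $H$ avoiding $C$. Hence $\inj(H,P^+)-\inj(H,P')$ is
at most the number of embeddings in $P^+$ that meet $C$ and are not embeddings
in $P'$. Every edge of $P^+$ missing from $P'$ joins $v$ to $B$. Such an
embedding therefore sends some oriented edge $(u,u')$ to $(v,y)$ with $y\in B$.
Its restriction to $H-\{u,u'\}$ avoids $v$, so this restriction is an embedding
in $P$, and it meets $C$. We apply Lemma~\ref{lem:spread} with $W=C$ and all
$G_f=P$ to each vertex of $H-\{u,u'\}$. Summing over $(u,u')$ and $y$ gives
\begin{equation}\label{eq:loss}
\inj(H,P^+)-\inj(H,P')\le|B|\cdot h\cdot\frac{k}{20ht}\,M(P)\le kM(P)/5.
\end{equation}
Subtracting \eqref{eq:loss} from \eqref{eq:gain} completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:alln}}\label{sec:proof}

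We keep the assumptions $e(H)\ge1$, $h=v(H)$, and $r\ge25h$. Both theorems
follow from the next inequality.

\begin{proposition}\label{prop:key}
For every $K_{r+1}$-free graph $G$ on $n>r$ vertices, there is a complete
$r$-partite graph $P$ on $V(G)$ such that $e(P)\le e(T_r(n))$ and
$$\inj(H,T_r(n))-\inj(H,G)\ge\frac{(n/2)^{h-2}}{3rh}
\Big(|E(G)\triangle E(P)|+e(T_r(n))-e(P)\Big).$$
\end{proposition}

\begin{proof}
Take $G^*$, $P$, $a$, and $d$ from Lemma~\ref{lem:partition}. The graphs $G^*$
and $P$ are dense, $G\subseteq G^*$, and $a\ge2d$. By Lemma~\ref{lem:compare}
and~\eqref{eq:M},
$$\inj(H,P)-\inj(H,G)\ge\inj(H,P)-\inj(H,G^*)\ge\frac ah(n/2)^{h-2}
\ge\frac{|E(G)\triangle E(P)|}{3rh}(n/2)^{h-2}.$$
Now add the inequality of Lemma~\ref{lem:balance}.
\end{proof}

\subsection{Tur\'an-goodness}

\begin{proof}[Proof of Theorem~\ref{thm:alln} and of goodness in
Theorem~\ref{thm:main}]
For $n\le r$ we have $T_r(n)=K_n$, and there is nothing to prove. For $n>r$,
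Proposition~\ref{prop:key} gives $\inj(H,G)\le\inj(H,T_r(n))$. Equality forces
$G=P$ and $e(P)=e(T_r(n))$. Then $P\cong T_r(n)$, since otherwise moving a
vertex between parts would increase the number of edges beyond $e(T_r(n))$.
\end{proof}

\subsection{Tur\'an-stability}

\begin{proof}[Proof of stability in Theorem~\ref{thm:main}]
Suppose that stability fails for some $\varepsilon>0$. Then there is a sequence
of $n$-vertex $K_{r+1}$-free graphs $G$, with $n\to\infty$, such that
$\inj(H,T_r(n))-\inj(H,G)=o(n^h)$ and more than $\varepsilon n^2$ edge changes
are needed to turn $G$ into $T_r(n)$. The graphs $P$ from
Proposition~\ref{prop:key} satisfy
$$|E(G)\triangle E(P)|=o(n^2)\qquad\text{and}\qquad e(T_r(n))-e(P)=o(n^2).$$
If the parts of $P$ have sizes $p_1,\dots,p_r$, then
$$\sum_{i=1}^r\Big(p_i-\frac nr\Big)^2=\Big(1-\frac1r\Big)n^2-2e(P)
\le2\big(e(T_r(n))-e(P)\big)+r=o(n^2).$$
Thus $p_i=n/r+o(n)$ for each $i$. We can therefore turn $P$ into $T_r(n)$ by
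moving $o(n)$ vertices between parts, which changes $o(n^2)$ edges. Altogether
$o(n^2)$ changes turn $G$ into $T_r(n)$, a contradiction.
\end{proof}

\section{Concluding remarks}

As a function of $v(H)$, the threshold in Theorem~\ref{thm:main} has the right
order. Indeed, for all large $h$, Wang, Kang, and Zhao~\cite{WKZ} found a graph
on at most $h$ vertices that is not $K_{r+1}$-Tur\'an-good for some
$r=h-2\sqrt h+O(1)$. We have not optimized the constant $25$. Our estimates do
not reach the bound $r\ge v(H)+1$ conjectured by Lidick\'y and
Murphy~\cite{LM}.

\end{document}
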